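\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{exa}{Example}

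\title[Stable limit interfaces of the Allen-Cahn equation]{Stable limit interfaces of the Allen-Cahn equation in nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which two-sided stable minimal hypersurfaces of a closed manifold with nonnegative Ricci curvature are limit interfaces of the Allen-Cahn equation, and with which multiplicities. This removes all symmetry assumptions from a theorem of Chen and Gaspar, and confirms their prediction that the equation selects the middle of a maximal cylindrical region.
\end{abstract}

\maketitle

\section{Introduction}

This article classifies the limit interfaces of the Allen-Cahn equation that have a two-sided stable component, in any closed manifold of nonnegative Ricci curvature. A connected, separating, stable minimal hypersurface $\Sigma$ in such a manifold is a slice of a maximal product cylinder $[a,b]\times\Sigma$, which may have length zero. We show that:
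\begin{enumerate}
\item[(i)] if $a<b$, the middle slice is a limit interface, it occurs only with multiplicity one, and no other slice is a limit interface;
\item[(ii)] if $a<b$, then for each $k\geq1$ exactly one union of $k$ slices is a limit interface; and
\item[(iii)] if $a=b$, then $\Sigma$ is a limit interface with every positive multiplicity.
\end{enumerate}
No symmetry, dimension restriction or Morse index bound is assumed.\medskip

Let $(M^n,g)$, $n\geq2$, be a closed, connected, smooth Riemannian manifold. The \emph{Allen-Cahn equation}
\begin{equation}\label{AC}
\e^2\Delta u=W'(u) \tag{AC}
\end{equation}
is the Euler-Lagrange equation of $E_\e(u)=\int_M\frac\e2|\nabla u|^2+\frac1\e W(u)$. We assume that $W$ is smooth and even, that $W(1)=0$, $W''(1)=\kappa^2$ with $\kappa>0$, and $W''(0)<0$, and that $W'<0$ on $(0,1)$ and $W'>0$ on $(1,\infty)$. The model is $W(u)=(1-u^2)^2/4$. Every nonconstant solution changes sign and satisfies $|u|<1$. We write $\HH$ for the odd increasing solution of $\HH''=W'(\HH)$ with limits $\pm1$, and $2\sigma=\int_\R(\HH')^2$.

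Suppose that $u_j$ solves \eqref{AC} with $\e=\e_j\to0$ and has bounded energy. By Hutchinson-Tonegawa \cite{HT} (see \cite{Gua} for manifolds), a subsequence of the energy densities converges as measures to $2\sigma\|V\|$, where $V$ is a stationary integral $(n-1)$-varifold, and $|u_j|\to1$ locally uniformly off $\supp\|V\|$. We call such a $V$ a \emph{limit interface}.

Pacard and Ritor\'e \cite{PR} proved that nondegenerate separating minimal hypersurfaces are limit interfaces. Caju and Gaspar \cite{CaG} extended this to hypersurfaces whose Jacobi fields come from ambient isometries. Limit interfaces of higher multiplicity were constructed near unstable hypersurfaces by del Pino-Kowalczyk-Wei-Yang \cite{dPKWY} and, in the isoparametric setting, by Henry-Petean \cite{HP}. Guaraco-Marques-Neves \cite{GMN} showed that two-sided strictly stable limit interfaces have multiplicity one.

Degenerate stable hypersurfaces behave differently. They can arise from min-max with multiplicity two, by Wang-Zhou \cite{WZ}. They can also fail to be limit interfaces, as Mantoulidis \cite{Man} discovered for certain unions of slices of a product $\Sigma\times S^1$. Chen and Gaspar \cite[Theorem A]{CG} found connected examples. They considered $\mathrm O(n)$-invariant metrics on $S^n$ with $\Ric\geq0$ that contain a round cylinder and are symmetric about its middle slice, and proved that no other slice is a limit interface. Their proof compares a solution with its mirror image, using a Frankel property that goes back to Hiesmayr \cite{Hie}. In their final remark they predict that, without symmetry, the only multiplicity one limit interface among the slices should lie near the middle of the maximal cylinder. This is motivated by the work of Alikakos-Fusco-Kowalczyk \cite{AFK} on planar domains containing a rectangle.\medskip

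To state the first main result, assume $\Ric_g\geq0$, and let $\Sigma$ be a closed, connected, embedded, two-sided stable minimal hypersurface. By the second variation formula, $\Sigma$ is totally geodesic and $\Ric_g$ vanishes in its normal direction. Let $\Sigma_t$ be the image of $\{t\}\times\Sigma$ under the normal exponential map, and let $|\Sigma_t|$ be the associated varifold.

If $\Sigma$ separates $M$, let $b$ be the supremum of the $\tau\geq0$ for which this map embeds the product $[0,\tau]\times\Sigma$ isometrically. Define $a\leq0$ in the same way on the other side. We call $[a,b]\times\Sigma$ the \emph{maximal cylinder}, and the $\Sigma_t$ with $a\leq t\leq b$ its \emph{slices}. Put
\begin{equation}\label{Vk}
V_k=\sum_{i=1}^k|\Sigma_{t_i}|,\qquad t_i=a+\frac{2i-1}{2k}\,(b-a).
\end{equation}
Suppose instead that $\Sigma$ does not separate. A compact connected manifold with $\Ric\geq0$ and disconnected minimal boundary is a product \cite{Ich,Kas}. Hence $M$ is a mapping torus, obtained from a product $[0,\ell]\times\Sigma$ by gluing its ends by an isometry. In this case every $\Sigma_t$ is called a slice.

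\begin{thmA}
Let $\Ric_g\geq0$ and let $\Sigma$ be as above. Let $V$ be an integral varifold whose support has a slice as a connected component.
\begin{enumerate}
\item[(i)] If $\Sigma$ separates, then $V$ is a limit interface if and only if $V=V_k$ for some $k\geq1$.
\item[(ii)] If $\Sigma$ does not separate, then $V$ is a limit interface if and only if $V=\sum_{i=1}^{2k}|\Sigma_{t_0+i\ell/(2k)}|$ for some $k\geq1$ and $t_0\in\R$.
\end{enumerate}
Each of these varifolds is the limit of a family of solutions defined for all small $\e$.
\end{thmA}

Part (i) contains \cite[Theorem A]{CG} and proves the prediction above. When $a=b$ it reads $V_k=k|\Sigma|$. Part (ii) is a version of Mantoulidis' obstruction, included to complete the classification.

The second main result requires no curvature bound on $M$, and it classifies the solutions themselves. Let $\Sigma$ be a closed, connected, separating hypersurface, and let $a\leq0\leq b$. Suppose that Fermi coordinates embed $[a-\delta,b+\delta]\times\Sigma$ in $M$, so that $g=dt^2+g_t$ there. Write
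\[
h=\Delta t,\qquad A(t)=\area(\Sigma_t),\qquad A_0=\area(\Sigma).
\]
Thus $h$ is the mean curvature of $\Sigma_t$, and $A'(t)=\int_{\Sigma_t}h$. We call $\cC=[a,b]\times\Sigma$ \emph{admissible} if:
\begin{enumerate}
\item[(C1)] the slices of $\cC$ are totally geodesic, and $\Ric(\partial_t,\partial_t)=0$ on $\cC$;
\item[(C2)] $h\geq0$ for $t<a$, $h\leq0$ for $t>b$, and $A(t)<A_0$ for $t\notin[a,b]$.
\end{enumerate}
When $a<b$, condition (C1) just says that $\cC$ is a product. If $\Ric_g\geq0$, a maximal cylinder is admissible unless one of its ends double covers a one-sided hypersurface (see Section \ref{ricci}). This exception cannot occur on $S^n$.

\begin{thmB}
Let $\cC$ be an admissible cylinder in a closed manifold.
\begin{enumerate}
\item[(i)] For each $k\geq1$ and all small $\e$, there is a solution $u_{\e,k}$ of \eqref{AC} with $\ind(u_{\e,k})+\nul(u_{\e,k})=k$. The limit interface of this family is $V_k$.
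\item[(ii)] Suppose $a<b$. Then $u_{\e,k}$ is nondegenerate for small $\e$. Moreover, let $u_j$ be nonconstant solutions with $\e_j\to0$ whose nodal sets converge, in the Hausdorff distance, to a subset of $\cC$ that is disjoint from some slice of $\cC$. Then there is $k$ such that $u_j=\pm u_{\e_j,k}$ for all large $j$.
\end{enumerate}
\end{thmB}

Part (ii) assumes no energy bound. It has the following consequence, whose last assertion was proved in \cite{CG} for symmetric spheres and predicted there for nonsymmetric ones.

\begin{coro}
Let $\Ric_g\geq0$, and let $\cC$ be admissible with $b-a\geq1$. There is $c_\Sigma>0$, depending only on the induced metric of $\Sigma$, with the following property. If $\Lambda<c_\Sigma(b-a)$ and $\e$ is small, then every nonconstant solution with $E_\e\leq2\sigma\Lambda$ equals $\pm u_{\e,k}$ for some $k\leq\Lambda/A_0$. In particular, if $c_\Sigma(b-a)>A_0$, then for small $\e$ the only nonconstant solutions of least energy are $\pm u_{\e,1}$.
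\end{coro}

The mechanism is as follows. A transition layer is attracted by its neighbors with an exponentially small force, as in the one-dimensional theory of Carr-Pego \cite{CP} and Fusco-Hale \cite{FH}. We show that, on the exponential scale, each end of an admissible cylinder attracts the nearest layer as a mirror image would, whatever the shape of the rest of $M$. The positions \eqref{Vk} are the equilibria. We measure the forces with a Hamiltonian identity of the kind studied by Gui \cite{Gui}.

To know that an arbitrary solution consists of separate flat layers, we prove a one-sided rigidity statement, Lemma \ref{layer}. It is a quantitative relative of the half-space theorems \cite{HLSWW,Lee}. Its proof slides barriers, as in \cite{GMN}, and the barriers are modeled on those of Fife-McLeod \cite{FM}. Existence comes from a Lyapunov-Schmidt reduction in the manner of \cite{PR,Pac,dPKWY}.

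Finally, $\Ric_g\geq0$ cannot be weakened to any negative lower bound, even if both symmetries of \cite{CG} are kept.

\begin{exa}
Let $W(u)=(1-u^2)^2/4$. Let $g_0=dt^2+\rho_0(t)^2g_{S^{n-1}}$ be a metric on $S^n$ with $\rho_0$ even and $\rho_0=1$ on $[-r,r]$, and let $0<b<r$. Arbitrarily $C^\infty$-close to $g_0$ there is a metric $dt^2+\rho(t)^2g_{S^{n-1}}$, with $\rho$ even and $\rho=1$ on $[-b,b]$, in which \emph{every} $|\Sigma_s|$ with $|s|<b$ is a limit interface. The proof is at the end of Section \ref{ricci}.
\end{exa}

\begin{rmk}
When $a=b$ we determine the limit interfaces, but we do not claim that the solutions converging to $k|\Sigma|$ are unique. Degenerate hypersurfaces that are unstable are not treated here.
\end{rmk}

\section{Transition layers in a cylinder}\label{layers}

In this section $u=u_j$ is a sequence of nonconstant solutions with $\e=\e_j\to0$, whose nodal sets converge in the Hausdorff distance to a compact set $Z$. We omit the index $j$ and take it large. The symbol $\cE$ denotes any quantity that is uniformly $O(e^{-c/\e})$ for some $c>0$ independent of $j$.

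There is $\alpha>0$ such that
\begin{equation}\label{tail}
1-\HH(z)=\alpha e^{-\kappa z}+O(e^{-2\kappa z})\qquad\text{as }z\to\infty,
\end{equation}
and this expansion may be differentiated. In particular $|W''(\HH)-\kappa^2|\leq K\HH'$ on $\R$ for some $K=K(W)$. Hence, for all small $\lambda>0$,
\begin{equation}\label{FM}
W'(\HH)-W'(\HH-\lambda)\geq\lambda\big(\tfrac12\kappa^2-K\HH'\big).
\end{equation}

\subsection{One-sided rigidity}

We begin with a standard decay estimate.

\begin{lem}\label{decay}
On compact subsets of $M\setminus Z$ we have $1-|u|=\cE$.
\end{lem}

\begin{proof}
Work in a small ball whose closure misses $Z$, where we may assume $u>0$. Given $\theta<1$, there is $m>0$ with $-W'(v)\geq mv$ on $[0,\theta]$. Let $d$ be the distance to a point $p$ of the ball. For large $R$, the functions $\theta'(1-d^2/(R\e)^2)^2$ with $0\leq\theta'\leq\theta$ are subsolutions on $B_{R\e}(p)$. Increasing $\theta'$ and using the strong maximum principle gives $u(p)\geq\theta$. So $w=1-u\to0$ locally uniformly, and then $\e^2\Delta w\geq\kappa^2w/2$. Now compare $w$ on $B_r(p)$ with $\exp(c(d^2-r^2)/\e)$, for small fixed $r$ and $c$.
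\end{proof}

Together with the theorem of Hutchinson-Tonegawa, this shows that $Z=\supp\|V\|$ whenever the sequence has a limit interface $V$.

We will use the following auxiliary functions. Given a ball $B\subset\Sigma$ and a compact family of metrics $g_t$ on $\Sigma$, there is a smooth $\psi>0$ with
\begin{equation}\label{psi}
\Delta_{g_t}\psi\geq K\quad\text{on }\Sigma\setminus B,\text{ for all }t.
\end{equation}
Indeed, since $\Sigma$ is connected, it has a Morse function $f\geq0$ with all its critical points in $B$. Take $\psi=e^{Nf}$ with $N$ large.

\begin{lem}\label{layer}
Suppose that $g=dt^2+g_t$ and $h\leq0$ on $[\tau-2r,\tau+2r]\times\Sigma$. Suppose that $Z$ meets $\Sigma_\tau$ but does not meet $\{\tau-2r\leq t<\tau\}$. Then there are $\eta>0$ and $s=s_j\to\tau$ such that, on $\{|t-\tau|\leq\eta\}$,
\[
h\equiv0\qquad\text{and}\qquad u=\pm\HH\big((t-s)/\e\big)+\cE .
\]
\end{lem}

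\begin{proof}
Let $\Omega=\{|t-\tau|\leq r\}$. By Lemma \ref{decay}, after changing the sign of $u$, there is $c_0\in(0,\kappa r/2)$ such that $u>1-\lambda$ on $\Sigma_{\tau-r}$, where $\lambda=e^{-c_0/\e}$. Let $\eta>0$ be small, to be fixed below. Cover $\Sigma$ by finitely many balls of radius $\eta$.

\emph{Step 1: a contact point over each ball.} For each ball $B$ of the cover, take $\psi$ as in \eqref{psi} and put
\[
v_s=\HH(z)-\lambda,\qquad z=\frac{s-t}{\e}+\frac{\lambda}{\e^2}\,\psi(x).
\]
Then
\[
\e^2\Delta v_s=\HH''(z)\big(1+\lambda^2\e^{-2}|\nabla\psi|^2\big)+\HH'(z)\big(\lambda\Delta_{g_t}\psi-\e h\big).
\]
By \eqref{FM} and $h\leq0$,
\[
\e^2\Delta v_s-W'(v_s)\geq\lambda\big(\tfrac12\kappa^2+\HH'(z)(\Delta_{g_t}\psi-K)-o(1)\big).
\]
So there is $R=R(\psi)$ such that $v_s$ is a strict subsolution wherever $x\notin B$ or $|z|>R$.

For very negative $s$ we have $v_s<-1<u$ on $\Omega$. Increase $s$ until $v_s$ first touches $u$ in $\Omega$, say for $s=s_B$ at the point $p_B=(t_B,x_B)$. Since $Z$ meets $\Sigma_\tau$, we have $s_B\leq\tau+o(1)$. Thus $v_{s_B}<-1$ on $\Sigma_{\tau+r}$, by the choice of $c_0$. Also $v_{s_B}<1-\lambda<u$ on $\Sigma_{\tau-r}$. So $p_B$ is an interior point, and $v_{s_B}$ cannot be a strict subsolution there. Hence $x_B\in B$ and $|z(p_B)|\leq R$. Now $u(p_B)\leq\HH(R)$, and Lemma \ref{decay} gives $t_B\geq\tau-o(1)$. Therefore $s_B\to\tau$ and $t_B\to\tau$.

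\emph{Step 2: propagation.} Let $s=\max_Bs_B$ and $q=\HH((s-t)/\e)$. Each $v_{s_B}$ differs from $\HH((s_B-t)/\e)$ by at most $\lambda'=C_\eta\lambda\e^{-2}$. So $w=u-q+2\lambda'$ satisfies
\[
w\geq\lambda'\ \text{ on }\Omega,\qquad w(p_B)\leq3\lambda'\ \text{ for every }B.
\]
In particular $|u-q|\leq w$. Hence
\begin{equation}\label{weq}
-\e^2\Delta w+Qw=\e|h|\,\HH'\big((s-t)/\e\big)\geq0
\end{equation}
for a function $Q$ with $|Q|\leq\max_{[-1,1]}|W''|$.

Every point $p$ with $|t(p)-\tau|\leq2\eta$ is within distance $C\eta$ of some $p_B$. The weak Harnack inequality, applied along a chain of $C\eta/\e$ balls of radius $\e$, gives
\[
\inf_{B_\e(p)}w\leq e^{C\eta/\e}\lambda'.
\]
Here and in the rest of the proof, $C$ depends only on $g$ and $W$, not on $\eta$. If $h(p)<0$, the right side of \eqref{weq} is at least $c_p\e e^{-3\kappa\eta/\e}$ on $B_{2\e}(p)$, with $c_p>0$. By the maximum principle, $w$ is at least a fixed multiple of this number on $B_\e(p)$. The two bounds are incompatible once $(C+3\kappa)\eta<c_0/2$. Thus $h\equiv0$ on $\{|t-\tau|\leq2\eta\}$.

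On this set $w$ is now a positive solution of a homogeneous linear equation. The Harnack inequality along the same chains gives $w\leq e^{C\eta/\e}\lambda'$ on $\{|t-\tau|\leq\eta\}$. For small $\eta$ this bound is $\cE$.
\end{proof}

In the situation of the lemma, $Z$ coincides with $\Sigma_\tau$ near $\Sigma_\tau$, and $u$ changes sign there. By elliptic estimates the energy concentrates on $\Sigma_\tau$ with multiplicity one. There is a symmetric statement with $t$ replaced by $-t$.

\subsection{The flux}

In a product cylinder, the \emph{flux}
\[
\cF(u)=\int_{\Sigma_t}W(u)-\frac{\e^2}2u_t^2+\frac{\e^2}2|\nabla_\Sigma u|^2
\]
of a solution does not depend on $t$, because its derivative is $\int_{\Sigma_t}u_t(W'(u)-\e^2\Delta u)=0$. Where $u$ is close to $\pm1$, we put $w=1-|u|$. Then $\cF(u)=\cB(w,w)+O(\sup_{\Sigma_t}w^3)$, with
\[
\cB(w,\tilde w)=\frac12\int_{\Sigma_t}\kappa^2w\tilde w-\e^2w_t\tilde w_t+\e^2\langle\nabla_\Sigma w,\nabla_\Sigma\tilde w\rangle .
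\]
The form $\cB$ is likewise independent of $t$ on solutions of
\begin{equation}\label{lin}
\e^2\Delta w=\kappa^2w.
\end{equation}
The next lemma reduces flux computations to this linear equation.

\begin{lem}\label{compare}
Let $G>0$ and $w_0$ solve \eqref{lin} on a compact domain $D=D_j$, with $|\e\log G|\leq C$ and $|w_0|\leq CG$. Suppose that $\e^2\Delta w=Qw$ in $D$ with $Q=\kappa^2+\cE$, and that $w=w_0+\cE G$ on $\partial D$. Then
\[
|w-w_0|+\e|\nabla(w-w_0)|=\cE G
\]
at all points whose distance from $\partial D$ is at least $\e$.
\end{lem}

\begin{proof}
The function $G^{1-\e}$ is comparable to $G$, and $\e^2\Delta G^{1-\e}\leq(1-\e)\kappa^2G^{1-\e}$. Thus
\[
(\e^2\Delta-Q)G^{1-\e}\leq-\tfrac12\e\kappa^2G^{1-\e},\qquad(\e^2\Delta-Q)(w-w_0)=\cE G.
\]
The maximum principle gives $w-w_0=\cE G$. The gradient bound follows from interior estimates and the Harnack inequality for $G$.
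\end{proof}

\begin{prop}\label{spacing}
Suppose that $M$ contains a product $(a,b)\times\Sigma$, and that $Z$ misses one of its slices. Then the intersection of $Z$ with this product is a finite, possibly empty, union of equally spaced slices $\Sigma_{\tau_1},\dots,\Sigma_{\tau_k}$, where $\tau_1<\dots<\tau_k$. There are $s_i\to\tau_i$ such that $u=\pm\HH((t-s_i)/\e)+\cE$ near $\Sigma_{\tau_i}$, and
\begin{equation}\label{gap}
\cF(u)=2\kappa^2\alpha^2A_0\,e^{-\kappa(s_{i+1}-s_i)/\e}(1+\cE),\qquad1\leq i<k.
\end{equation}
If $[a,b]\times\Sigma$ is admissible, then $Z$ also misses $\Sigma_a$ and $\Sigma_b$.
\end{prop}

\begin{proof}
Start at a slice missed by $Z$ and move in either direction. Lemma \ref{layer} applies at the first slice of the open cylinder that meets $Z$. It shows that $Z$ misses the slices just beyond that one, so we can repeat the argument.

Consider two consecutive layers found in this way, at $s_i$ and $s_{i+1}$. Put
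\[
e_1=e^{-\kappa(t-s_i)/\e},\qquad e_2=e^{-\kappa(s_{i+1}-t)/\e},\qquad D=\{s_i+\rho\leq t\leq s_{i+1}-\rho\}.
\]
Fix $\rho>0$ so small that the errors in Lemma \ref{layer} are $\cE e^{-\kappa\rho/\e}$. By \eqref{tail}, $w=1-|u|$ equals $\alpha(e_1+e_2)(1+\cE)$ on $\partial D$. By Lemma \ref{decay}, we may apply Lemma \ref{compare} with $G=e_1+e_2$ and $w_0=\alpha G$. We have
\begin{equation}\label{Bee}
\cB(e_1,e_1)=\cB(e_2,e_2)=0,\qquad\cB(e_1,e_2)=\kappa^2A_0e^{-\kappa(s_{i+1}-s_i)/\e}.
\end{equation}
Evaluating the flux on the middle slice of $D$ gives \eqref{gap}.

Consequently $\kappa(\tau_{i+1}-\tau_i)=-\lim\e\log\cF(u)$ is the same for all consecutive pairs. In particular, the process stops after finitely many steps.

Finally, suppose that the cylinder is admissible and $Z$ meets $\Sigma_b$. Lemma \ref{layer} with $\tau=b$ gives $h\equiv0$ near $\Sigma_b$, contrary to (C2). The same argument applies at $a$.
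\end{proof}

\subsection{The ends of the cylinder}

Let $\cC$ be admissible with $a<b$. Let $M_-$ and $M_+$ be the components of $M\setminus\cC$ bounded by $\Sigma_a$ and $\Sigma_b$, respectively. Let $G_+$ solve \eqref{lin} on $\cC\cup M_+$, with constant boundary value $\Gamma=e^{\kappa(b-a)/\e}$ on $\Sigma_a$. Put
\[
R_+=\cB(G_+,G_+),
\]
and define $G_-$ and $R_-$ symmetrically. The numbers $R_\pm$ depend only on $\e$, $\kappa$ and the geometry.

\begin{lem}\label{reflection}
We have $|\e\log G_+|\leq C$, and $|G_+-e^{\kappa(b-t)/\e}|\leq1$ on $\cC$. Moreover, $R_\pm>0$ for small $\e$, and $\e\log R_\pm\to0$.
\end{lem}

\begin{proof}
The function equal to $2\cosh(\kappa(b-t)/\e)$ on $\cC$ and to $2$ on $M_+$ is a $C^1$ supersolution. So $0<G_+\leq2$ on $\overline{M_+}$. On $\cC$, the solution $F=G_+-e^{\kappa(b-t)/\e}$ vanishes on $\Sigma_a$ and has $|F|\leq1$ on $\Sigma_b$. Hence
\[
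|F|\leq\frac{\sinh(\kappa(t-a)/\e)}{\sinh(\kappa(b-a)/\e)}\leq1,\qquad\text{and}\qquad|\e F_t|\leq C/\Gamma\ \text{ on }\Sigma_a.
\]
Harnack chains now give $|\e\log G_+|\leq C$. Evaluating $\cB$ on $\Sigma_b$ and using gradient estimates gives $R_+\leq C$.

For the lower bound we evaluate $\cB$ on $\Sigma_a$, and obtain
\[
R_+=\kappa\Gamma\int_{\Sigma_a}\e F_t+\cE .
\]
Let $I(G)=\e^{-1}\int_{\cC\cup M_+}\e^2|\nabla G|^2+\kappa^2G^2$. Integration by parts gives $I(G_+)=\kappa\Gamma^2A_0-\Gamma\int_{\Sigma_a}\e F_t$, so
\[
R_+=\kappa\big(\kappa\Gamma^2A_0-I(G_+)\big)+\cE.
\]
Now $G_+$ minimizes $I$ among functions with its boundary values. Use the competitor $e^{\kappa(b-t)/\e}$, cut off between $b+\delta/2$ and $b+\delta$. Since $\kappa\Gamma^2=2\kappa^2\e^{-1}\int_a^\infty e^{2\kappa(b-t)/\e}dt$, this yields
\[
R_+\geq\frac{2\kappa^3}{\e}\int_b^{b+\delta/2}\big(A_0-A(t)\big)e^{-2\kappa(t-b)/\e}\,dt+\cE.
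\]
By (C2), for every $\eta>0$ the right side exceeds $e^{-\eta/\e}$ when $\e$ is small.
\end{proof}

Define the effective endpoints
\[
a_\e=a+\frac{\e}{2\kappa}\log\frac{R_-}{2\kappa^2A_0},\qquad b_\e=b-\frac{\e}{2\kappa}\log\frac{R_+}{2\kappa^2A_0}.
\]
By Lemma \ref{reflection}, they converge to $a$ and $b$.

\begin{prop}\label{location}
Let $\cC$ be admissible with $a<b$. Suppose that $Z\subset\cC$ and that $Z$ misses a slice of $\cC$. Then, in Proposition \ref{spacing}, we have $k\geq1$ and
\begin{equation}\label{positions}
s_i=a_\e+\frac{2i-1}{2k}(b_\e-a_\e)+\cE .
\end{equation}
In particular, the sequence has limit interface $V_k$.
\end{prop}

\begin{proof}
Since $Z$ is closed, it misses an interior slice, so Proposition \ref{spacing} applies. Since $Z$ is nonempty, $k\geq1$. Let $D=\{s_k+\rho\leq t\leq b\}\cup M_+$ and $G=e^{-\kappa(b-s_k)/\e}G_+$. For small fixed $\rho$, Lemma \ref{reflection} and \eqref{tail} give $1-|u|=\alpha G(1+\cE)$ on $\partial D$. Apply Lemma \ref{compare} and evaluate the flux on $\Sigma_b$. Using $\cE/R_+=\cE$, we get
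\begin{equation}\label{end}
\cF(u)=\alpha^2e^{-2\kappa(b-s_k)/\e}(R_++\cE)=2\kappa^2\alpha^2A_0\,e^{-2\kappa(b_\e-s_k)/\e}(1+\cE).
\end{equation}
The same formula holds with $s_1-a_\e$ in place of $b_\e-s_k$. Comparing with \eqref{gap}, the numbers $2(s_1-a_\e)$, $s_{i+1}-s_i$ and $2(b_\e-s_k)$ all agree up to $\cE$. This is \eqref{positions}. The limit interface is $V_k$ by Lemmas \ref{decay} and \ref{layer}.
\end{proof}

\section{Finite-dimensional reduction and Proof of Theorem B}\label{reduction}

Fix an admissible cylinder, now allowing $a=b$, and an integer $k\geq1$. We will construct $u_{\e,k}$ by maximizing the energy over the positions of $k$ layers. Polynomial accuracy in $\e$ suffices, because Proposition \ref{location} locates the layers afterwards.

We write $\|\cdot\|_m$ for the $C^{m,1/2}$ norm with respect to $\e^{-2}g$, on $M$ or on $\Sigma$. We set $\nu=15/4$.

\subsection{Approximate solutions}

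By (C1) and the Riccati equation
\begin{equation}\label{riccati}
\partial_th=-|\mathrm{II}|^2-\Ric(\partial_t,\partial_t),
\end{equation}
where $\mathrm{II}$ is the second fundamental form of $\Sigma_t$, both $h$ and $\partial_th$ vanish on $\cC$. So does $\partial_t^2h$. This is clear if $a<b$, and it follows from the signs in (C2) if $a=b$. Hence
\begin{equation}\label{quartic}
0\leq A_0-A(t)\leq C\dist(t,[a,b])^4.
\end{equation}
Choose $t_-<a$ and $t_+>b$ with $A_0-A(t_\pm)=\e^\nu$. Then $t_-\to a$ and $t_+\to b$, and both points are at distance at least $c\e^{15/16}$ from $[a,b]$. We claim that
\begin{equation}\label{hsmall}
|h|+\e|\nabla h|\leq C\e^{11/4}\qquad\text{for }t_--c\e^{15/16}\leq t\leq t_++c\e^{15/16}.
\end{equation}
Indeed, by (C2) the integral of $|h|$ over $[b,t_+]\times\Sigma$ is $\e^\nu$. Cover this set by boxes, each the product of a subinterval of $[b,t_+]$ of length $c\e^{15/16}$ with a coordinate cube of volume $\e^{1/16}$. The mean of $|h|$ on each box is at most $C\e^{\nu-1}=C\e^{11/4}$. On the tripled box, $h$ is within $O(\e^3)$ in $C^1$ of a Taylor polynomial whose degree depends only on $n$. Rescale the box to the unit cube and use the equivalence of norms on such polynomials. This proves \eqref{hsmall} for $t\geq b$, and the other side is the same.

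Our parameter space is the compact set
\[
\cS=\big\{\bs\in\R^k:\ t_-\leq s_1,\ \ s_k\leq t_+,\ \ e^{-\kappa(s_{i+1}-s_i)/\e}\leq\e^\nu\text{ for }1\leq i<k\big\}.
\]
All estimates below are uniform in $\bs\in\cS$. Fix a cutoff $\chi(t)$ supported in $(a-\delta,b+\delta)$ and equal to $1$ near $[a,b]$. Let $z_i=(t-s_i)/\e$, and let $\HH_i=\chi\HH(z_i)+(1-\chi)\sgn z_i$, extended to $M$ by $\pm1$. Define
\[
U=U_\bs=-1+\sum_{i=1}^k(-1)^{i-1}(1+\HH_i),\qquad Y_i=\e\,\partial_{s_i}U=(-1)^i\chi\HH'(z_i).
\]
Put $S(u)=\e^2\Delta u-W'(u)$ and $L=\e^2\Delta-W''(U)$.

Divide the $t$-axis at the midpoints between consecutive $s_i$. On the interval containing $s_i$ we have $(-1)^{i-1}U=\HH_i+\phi$, where $\phi$ is a signed sum of the tails of the other layers. Thus $|\phi|\leq C\omega$, with $\omega=\sum_{j\neq i}e^{-\kappa|z_j|}$. On this interval, Taylor expansion gives
\[
|S(U)|+\sum_j|LY_j|\leq C\Big(e^{-\kappa|z_i|}\omega+\omega^2+\e|h|\sum_je^{-\kappa|z_j|}\Big)+\cE.
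\]
The rescaled first derivatives obey the same bound, with $|h|+\e|\nabla h|$ in place of $|h|$. By \eqref{hsmall} and the definition of $\cS$,
\begin{equation}\label{error}
\|S(U)\|_0+\|LY_j\|_0+\|\e hY_j\|_0+\|\e^2h\,\partial_tY_j\|_0\leq C\e^\nu .
\end{equation}

\begin{lem}\label{energy}
Let $e(t)=\frac\e2U_t^2+\frac1\e W(U)$. Then
\[
E_\e(U)=2\sigma kA_0-2\kappa\alpha^2A_0\sum_{i<k}e^{-\kappa(s_{i+1}-s_i)/\e}-\int\big(A_0-A(t)\big)e(t)\,dt+o(\e^\nu).
\]
\end{lem}

\begin{proof}
Since $E_\e(U)=\int Ae\,dt$, it suffices to compute $\int e\,dt$. On the interval containing $s_i$, use the variable $z_i$, expand about $\HH$, and integrate the linear term by parts. The integral over this interval becomes
\[
\int(\HH')^2+\big[\HH'\phi\big]+\frac12\int\big((\phi')^2+\kappa^2\phi^2\big)+O(\e^{3\nu/2}).
\]
Let $m=\alpha e^{-\kappa(s_{i+1}-s_i)/(2\e)}$ be the size of the tails at the right endpoint. By \eqref{tail}, this endpoint changes the three terms from $2\sigma$, $0$, $0$ by $-\kappa m^2/2$, $-\kappa m^2$ and $\kappa m^2/2$, up to $o(\e^\nu)$. Left endpoints behave in the same way. Each midpoint belongs to two intervals, so it contributes $-2\kappa m^2$ in total.
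\end{proof}

\subsection{The linear estimate}

For a function $\zeta$ on $M$, put
\[
P_i\zeta(x)=\frac1{2\sigma\e}\int\zeta(t,x)Y_i(t)\,dt,\qquad\zeta^\perp=\zeta-\sum_i(P_i\zeta)Y_i .
\]
The functions $P_iY_j$ are constants, equal to $\delta_{ij}+O(\e^3)$. We use the norms
\[
\|\zeta\|_*=\|\zeta\|_2+\e^{-1}\|\zeta^\perp\|_2,\qquad\|f\|_{**}=\e^{-1}\|f\|_0+\e^{-2}\sum_i\|P_if\|_{L^\infty}.
\]

\begin{lem}\label{linear}
Let $0\leq\mu\leq\max_{[-1,1]}|W''|$, and let $\e$ be small. For each $f\in C^{0,1/2}(M)$ there is a unique pair $(\zeta,\gamma)\in C^{2,1/2}(M)\times\R^k$ with
\[
(L-\mu)\zeta=f+\sum_i\gamma_iY_i,\qquad\int_M\zeta Y_i=0\quad(1\leq i\leq k).
\]
It satisfies $\|\zeta\|_*\leq C\|f\|_{**}$.
\end{lem}

\begin{proof}
By the Fredholm alternative, it suffices to prove the estimate.

\emph{Step 1.} Every function $\psi\in C^{2,1/2}(M)$ satisfies
\begin{equation}\label{blowup}
\|\psi\|_2\leq C\Big(\|(L-\mu)\psi\|_0+\sum_i\|P_i\psi\|_{L^\infty}\Big).
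\end{equation}
This is a standard argument, cf.\ \cite{Pac}. If \eqref{blowup} fails, use Schauder estimates and blow up at a maximum point of $|\psi|$. We obtain a bounded nonzero function $\psi$ on $\R^n$. It cannot solve $\Delta\psi=(\kappa^2+\mu)\psi$. So, in coordinates $(z,y)\in\R\times\R^{n-1}$, it satisfies
\[
\Delta\psi=(W''(\HH(z))+\mu)\psi,\qquad\int\psi\HH'\,dz=0\ \text{ for every }y.
\]
By the maximum principle, $\psi$ decays exponentially in $z$, uniformly in $y$. The operator $-\partial_z^2+W''(\HH)$ is strictly positive on the orthogonal complement of $\HH'$. Hence the bounded function $\Theta(y)=\int\psi^2dz$ satisfies $\Delta\Theta\geq c\Theta$. This forces $\Theta=0$, a contradiction.

\emph{Step 2.} Let $\varphi_i=P_i\zeta$ and $\Delta_i=\Delta_{g_{s_i}}$. Apply $P_i$ to the equation, integrate by parts in $t$, and use \eqref{error}. We get
\begin{equation}\label{projected}
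(\e^2\Delta_i-\mu)\varphi_i=P_if+\sum_j\gamma_jP_iY_j-\e^2D_i+O(\e^{11/4})\|\zeta\|_2,
\end{equation}
where $D_i=P_i[(\Delta_{g_t}-\Delta_i)\zeta]$ and the error is measured in $\|\cdot\|_0$.

The coefficients of $\Delta_{g_t}-\Delta_i$ are $O(|t-s_i|)$, so $\|\e^2D_i\|_0\leq C\e\|\zeta\|_2$. Since $\partial_tg_t=0$ on $\cC$, these coefficients and their derivatives along $\Sigma$ are in fact bounded by $C|t-s_i|\,(o(1)+|t-s_i|)$. Write the operator in divergence form with respect to $g_{s_i}$, and use $|\nabla\zeta|\leq\e^{-1}\|\zeta\|_2$. This gives
\begin{equation}\label{divform}
D_i=\dv X+X_0,\qquad|X|+|X_0|=o(1)\|\zeta\|_2 .
\end{equation}
The volume forms of $g_t$ and $g_{s_i}$ differ by $O(|t-s_i|)$. So the orthogonality condition shows that the $g_{s_i}$-mean $\bar\varphi_i$ of $\varphi_i$ is $O(\e)\|\zeta\|_2$. Averaging \eqref{projected} bounds $\gamma$, and we conclude that
\begin{equation}\label{gamma}
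|\gamma|+\|(\e^2\Delta_i-\mu)\varphi_i\|_0\leq C(\|f\|_0+\e\|\zeta\|_2).
\end{equation}

Next, subtract from \eqref{projected} its average and divide by $\e^2$. The multipliers disappear, and we are left with an equation for $\varphi_i-\bar\varphi_i$ with operator $\Delta_i-\mu\e^{-2}$. The energy estimate, the Poincar\'e inequality and the De Giorgi-Moser bound apply uniformly in $\mu\e^{-2}\geq0$. With \eqref{divform} they give
\[
\|\varphi_i\|_{L^\infty}\leq C\e^{-2}\|P_if\|_{L^\infty}+o(1)\|\zeta\|_2 .
\]
Inserting this and \eqref{gamma} into \eqref{blowup} for $\psi=\zeta$, we obtain $\|\zeta\|_2\leq C\|f\|_{**}$.

\emph{Step 3.} We have
\[
(L-\mu)(\varphi_iY_i)=\varphi_iLY_i+Y_i(\e^2\Delta_i-\mu)\varphi_i+\e^2Y_i(\Delta_{g_t}-\Delta_i)\varphi_i .
\]
So \eqref{error} and \eqref{gamma} give $\|(L-\mu)\zeta^\perp\|_0\leq C(\|f\|_0+\e\|\zeta\|_2)$. Also $P_i\zeta^\perp=O(\e^3)\|\zeta\|_2$. By \eqref{blowup}, $\e^{-1}\|\zeta^\perp\|_2\leq C\|f\|_{**}$.
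\end{proof}

The norms are chosen so that the following estimate holds whenever $\|\zeta_0\|_*\leq\e$:
\begin{equation}\label{quadratic}
\big\|\big(W''(U+\zeta_0)-W''(U)\big)\zeta\big\|_{**}\leq C\e^{-1}\|\zeta_0\|_*\|\zeta\|_* .
\end{equation}
Only the projections need to be checked. The function on the left is $W'''(U)\zeta_0\zeta+O(\zeta_0^2|\zeta|)$, and the last term is $O(\e)\|\zeta_0\|_*\|\zeta\|_*$. Up to an error of the same size, $\zeta_0\zeta$ equals $\sum_{j,l}(P_j\zeta_0)(P_l\zeta)Y_jY_l$. Finally, $P_i(W'''(U)Y_jY_l)=O(\e)$. For $i=j=l$ this holds because $W'''(\HH)(\HH')^3$ is odd. Otherwise it follows from the separation of the layers.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem B (i)]
We solve
\begin{equation}\label{projectedAC}
S(U+\zeta)=\sum_i\gamma_iY_i,\qquad\int_M\zeta Y_i=0 .
\end{equation}
Here $S(U+\zeta)=S(U)+L\zeta-N(\zeta)$, where $N(\zeta)=W'(U+\zeta)-W'(U)-W''(U)\zeta$. By \eqref{error}, $\|S(U)\|_{**}\leq C\e^{7/4}$. By \eqref{quadratic}, on the ball $\|\zeta\|_*\leq\e^{3/2}$ the map $N$ has Lipschitz constant $C\e^{1/2}$ from $\|\cdot\|_*$ to $\|\cdot\|_{**}$. Lemma \ref{linear} and the contraction principle give a unique solution $\zeta_\bs$ in this ball, and $\|\zeta_\bs\|_*\leq C\e^{7/4}$. By the implicit function theorem, $u_\bs=U_\bs+\zeta_\bs$ depends smoothly on $\bs$.

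Multiplying \eqref{projectedAC} by $\zeta$ gives $\int\zeta L\zeta=\int\zeta(N(\zeta)-S(U))$. So Taylor expansion yields
\[
|E_\e(u_\bs)-E_\e(U_\bs)|\leq\frac C\e\int_M|S(U)||\zeta|+|\zeta|^3\leq C\e^{17/4}=o(\e^\nu).
\]
Thus Lemma \ref{energy} also describes $E_\e(u_\bs)$.

If $\bs\in\partial\cS$, then $e^{-\kappa(s_{i+1}-s_i)/\e}=\e^\nu$ for some $i$, or $s_1=t_-$, or $s_k=t_+$. In the last two cases $\int(A_0-A)e\,dt\geq c\e^\nu$, because $A_0-A\geq\e^\nu$ outside $(t_-,t_+)$. In all cases
\[
E_\e(u_\bs)\leq2\sigma kA_0-c\e^\nu .
\]
On the other hand, the point with $s_i=a+4i\kappa^{-1}\e|\log\e|$ belongs to $\cS$. At this point the interaction terms are $O(\e^4)$, and \eqref{quartic} gives $\int(A_0-A)e\,dt\leq C\e^4|\log\e|^4$. So there $E_\e(u_\bs)=2\sigma kA_0+o(\e^\nu)$. Consequently $E_\e(u_\bs)$ attains its maximum at an interior point $\bs$ of $\cS$.

At this point, $\sum_i\gamma_i\int_MY_i\,\partial_{s_j}u_\bs=0$ for all $j$. Differentiating the orthogonality conditions gives
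\begin{equation}\label{matrix}
\int_MY_i\,\partial_{s_j}u_\bs=\frac1\e\int_MY_iY_j-\int_M\zeta_\bs\,\partial_{s_j}Y_i=2\sigma A_0\delta_{ij}+o(1).
\end{equation}
Hence $\gamma=0$, and $u_{\e,k}:=u_\bs$ solves \eqref{AC}.

By maximality, the second variation of $E_\e$ at $u_{\e,k}$ is nonpositive on the span of the $\partial_{s_j}u_\bs$. This span has dimension $k$ by \eqref{matrix}. We claim that the second variation is positive on the $L^2$-orthogonal complement of the $Y_i$. Otherwise the lowest constrained eigenfunction $\zeta\neq0$ would satisfy
\[
(L-\mu)\zeta=\big(W''(u_{\e,k})-W''(U)\big)\zeta+\sum_i\gamma_i'Y_i
\]
for some $\gamma'\in\R^k$ and some $\mu$ as in Lemma \ref{linear}. That lemma and \eqref{quadratic} would then give $\|\zeta\|_*\leq C\e^{3/4}\|\zeta\|_*$, which is absurd. So $\ind(u_{\e,k})+\nul(u_{\e,k})=k$.

Finally, $\|u_{\e,k}-U_\bs\|_2\leq C\e^{7/4}$. Along any sequence $\e\to0$ for which $s_i\to\tau_i\in[a,b]$, the limit interface is therefore $\sum_i|\Sigma_{\tau_i}|$, and the nodal sets converge to its support. If $a=b$, this varifold is $V_k$. If $a<b$, it is some $V_{k'}$ by Proposition \ref{location}, and comparing masses gives $k'=k$.
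\end{proof}

\begin{proof}[Proof of Theorem B (ii)]
Let $u=u_j$, let $k$ be given by Proposition \ref{location}, and let $v=u_{\e_j,k}$. Set $s_i=a_\e+\frac{2i-1}{2k}(b_\e-a_\e)$ and $U=U_\bs$. This $\bs$ lies in $\cS$, and for it the quantities in \eqref{error} are $\cE$. Lemma \ref{decay}, Propositions \ref{spacing} and \ref{location}, and Schauder estimates give
\[
\|u-U\|_2+\|v-U\|_2=\cE,
\]
after changing the sign of $u$ if necessary.

Suppose that $u\neq v$ along a subsequence, and put $\zeta=(u-v)/\|u-v\|_{L^\infty}$. Then $\e^2\Delta\zeta=Q\zeta$ with $\|Q-W''(U)\|_0=\cE$. Hence $\|\zeta\|_2\leq C$ and $\|L\zeta\|_0=\cE$. Subtract from $\zeta$ its $L^2$-projection onto the span of the $Y_i$, and apply Lemma \ref{linear}. We obtain
\begin{equation}\label{kernel}
\zeta=\sum_i\xi_iY_i+\cE,\qquad|\xi|\leq C.
\end{equation}

We now compute the number
\[
\theta=\frac{\cF(u)-\cF(v)}{\kappa\,\cF(u)\,\|u-v\|_{L^\infty}}
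\]
in each gap and at each end. Away from the layers, let $w_u=1-|u|$ and $w_v=1-|v|$. Then
\[
\cF(u)-\cF(v)=\cB(w_u+w_v,\,w_u-w_v)+O\big(\sup\nolimits_{\Sigma_t}(w_u+w_v)^2|w_u-w_v|\big).
\]
Between $s_i$ and $s_{i+1}$, use the notation from the proof of Proposition \ref{spacing}, with $\rho$ small enough for the error in \eqref{kernel}. By \eqref{tail}, \eqref{kernel} and Lemma \ref{compare},
\[
\frac{w_u-w_v}{\|u-v\|_{L^\infty}}=\alpha\kappa(\xi_ie_1-\xi_{i+1}e_2)+\cE(e_1+e_2),\qquad w_u+w_v=(2\alpha+\cE)(e_1+e_2),
\]
with the corresponding gradient estimates. By \eqref{Bee} and \eqref{gap}, $\theta=\xi_i-\xi_{i+1}+\cE$.

Beyond $s_k$, take $G$ as in the proof of Proposition \ref{location}. The same two functions equal $(\alpha\kappa\xi_k+\cE)G$ and $(2\alpha+\cE)G$. Evaluating on $\Sigma_b$ and using \eqref{end}, we get $\theta=2\xi_k+\cE$. Symmetrically, $\theta=-2\xi_1+\cE$. Therefore
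\[
k\theta=-\xi_1+\sum_{i<k}(\xi_i-\xi_{i+1})+\xi_k+\cE=\cE.
\]
It follows that $\xi=\cE$. This contradicts \eqref{kernel}, since $\|\zeta\|_{L^\infty}=1$. So $u=v$ for large $j$.

For nondegeneracy, suppose that along a sequence $\e\to0$ there is $\zeta$ with $\e^2\Delta\zeta=W''(v)\zeta$ and $\|\zeta\|_{L^\infty}=1$, where $v=u_{\e,k}$. Then \eqref{kernel} holds again. The linearized flux
\[
\int_{\Sigma_t}W'(v)\zeta-\e^2v_t\zeta_t+\e^2\langle\nabla_\Sigma v,\nabla_\Sigma\zeta\rangle
\]
is independent of $t\in[a,b]$. Away from the layers it equals $\cB(2w_v,-\zeta\sgn v)+O(\sup_{\Sigma_t}w_v^2|\zeta|)$. Let $\theta$ be this flux divided by $\kappa\cF(v)$. The same computation gives $\xi=\cE$, again a contradiction.
\end{proof}

\section{Nonnegative Ricci curvature and Proof of Theorem A}\label{ricci}

\subsection{The maximal cylinder and its caps}

Let $\Ric_g\geq0$, let $\Sigma$ be separating and stable, and let $[a,b]\times\Sigma$ be its maximal cylinder.

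Suppose that the normal exponential map is not injective on $[0,b]\times\Sigma$, so that $b>0$. The map is a local isometry there, and it is injective on $[0,b)\times\Sigma$. A double point must therefore come from two points of $\{b\}\times\Sigma$, at which the two sheets are tangent with opposite normals. These sheets are totally geodesic, so they coincide nearby. By connectedness, the map identifies $\{b\}\times\Sigma$ with itself through a free isometric involution, and its image is the whole side of $\Sigma$. We then call the end $b$ \emph{folded}. The same discussion applies to $a$.

If neither end is folded, Fermi coordinates embed $[a-\delta,b+\delta]\times\Sigma$ for some $\delta>0$, and (C1) holds. By \eqref{riccati}, $h$ is nonincreasing in $t$, which gives the signs in (C2). If $A(\tau)=A_0$ for some $\tau>b$, then $h\equiv0$ on $[b,\tau]\times\Sigma$. By \eqref{riccati} this region is a product, contrary to maximality. The case $\tau<a$ is the same. So the maximal cylinder is admissible.

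The next Frankel-type lemma keeps nodal sets out of the caps $M_\pm$.

\begin{lem}\label{cap}
Let $\Ric_g\geq0$, let $\cC$ be admissible, and let $u$ and $Z$ be as in Section \ref{layers}. If $Z$ misses $\Sigma_\tau$ for some $\tau\in(b,b+\delta)$, then $Z$ misses the component of $M\setminus\Sigma_\tau$ that does not contain $\cC$. The same holds for $\tau\in(a-\delta,a)$.
\end{lem}

\begin{proof}
By (C2) and the monotonicity of $h$, there is a closed ball $B\subset\Sigma_\tau$ on which $h<0$. Take $\psi$ as in \eqref{psi}. Moving $\Sigma_\tau$ with normal speed $\psi$ changes its mean curvature at the rate $-\Delta_{g_\tau}\psi-(|\mathrm{II}|^2+\Ric(\partial_t,\partial_t))\psi$, which is negative outside $B$. So there is a nearby graph $\Sigma'$ with mean curvature at most $-2c<0$, such that $Z$ misses the closed region between $\Sigma_\tau$ and $\Sigma'$.

Let $D$ be the closed region beyond $\Sigma'$, and let $d$ be the distance to $\Sigma'$ in $D$. At each interior point $p$ of $D$, the function $d$ has a smooth upper support function $\tilde d$ with $|\nabla\tilde d|=1$ and $\Delta\tilde d(p)\leq-c$. This is Calabi's trick: bend $\Sigma'$ slightly away from $D$ at a foot point of $p$, and apply \eqref{riccati} to the distance from the bent hypersurface.

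By Lemma \ref{decay} we may assume $u>1-\e^2$ on $\Sigma'$. The functions $v_s=\HH((s-d)/\e)-\e^2$ lie below $u$ on $D$ for very negative $s$. Suppose that, as $s$ increases, $v_s$ first touches $u$ at a point $p$, which is necessarily interior. Then $\tilde v=\HH((s-\tilde d)/\e)-\e^2$ also touches $u$ from below at $p$. But \eqref{FM} gives, at $p$,
\[
\e^2\Delta\tilde v-W'(\tilde v)\geq c\e\HH'+\e^2\big(\tfrac12\kappa^2-K\HH'\big)>0,
\]
a contradiction. Letting $s\to\infty$, we get $u\geq1-\e^2$ on $D$.
\end{proof}

Combining Proposition \ref{spacing} with Lemma \ref{cap} gives the following. If $\Ric_g\geq0$ and $\cC$ is admissible with $a<b$, then
\begin{equation}\label{inside}
Z\text{ misses a slice of }\cC\quad\Longrightarrow\quad Z\subset\cC .
\end{equation}

\begin{proof}[Proof of Theorem A]
If $V$ is a limit interface, then $Z=\supp\|V\|$ has finitely many components, by the monotonicity formula. One of them is a slice, so $Z$ misses all other sufficiently close parallel hypersurfaces. We distinguish four cases.

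\emph{Case 1: $\Sigma$ separates and neither end is folded.} Every $V_k$ occurs, by Theorem B (i). Conversely, if $a<b$, then $V=V_k$ for some $k$ by \eqref{inside} and Proposition \ref{location}. If $a=b$, then Lemma \ref{cap} gives $Z=\Sigma$, and the constancy theorem gives $V=k|\Sigma|$.

\emph{Case 2: $\Sigma$ does not separate.} The proof of Proposition \ref{spacing} is local, so it applies to the lifted solutions on arbitrarily long pieces of the cover $\R\times\Sigma$. Thus $V$ is a sum of equally spaced slices of multiplicity one. Their number is even, because $u$ changes sign across each of them.

For the converse, fix $d>0$. The half-periods of the nonconstant periodic solutions of $p''=W'(p)$ include all large numbers. So for small $\e$ there is a $2d$-periodic solution $p_{\e,d}$ of $\e^2p''=W'(p)$ whose zero set is $d\Z$. It is even about each point of $d/2+d\Z$. With $d=\ell/(2k)$, the function $p_{\e,d}(t-t_0)$ descends to $M$. It has the required limit interface, by Lemmas \ref{decay} and \ref{layer}.

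\emph{Case 3: exactly one end, say $b$, is folded.} Cut $M$ along the one-sided hypersurface $\Sigma_b$ and glue two copies. This gives a double cover $\tilde M$ with an admissible cylinder $[a,2b-a]\times\Sigma$. The deck involution $\iota$ sends $t$ to $2b-t$ and exchanges the caps. By Case 1, the lifted solutions converge to the varifold \eqref{Vk} of this longer cylinder, with some number $k'$ of slices. They have the same sign on both caps, so $k'=2k$. The first $k$ slices are those of $V_k$, and hence $V=V_k$.

Conversely, consider the solutions $u_{\e,2k}$ and $u_{\e,2k}\circ\iota$ on $\tilde M$. They have the same limit interface and the same sign on the caps. By Theorem B (ii) they coincide for small $\e$. So $u_{\e,2k}$ descends to $M$, with limit interface $V_k$.

\emph{Case 4: both ends are folded.} Now $\R\times\Sigma$ covers $M$, and there are deck transformations acting on $t$ as the reflections in $a$ and in $b$. By Proposition \ref{spacing}, the lift of $V$ is a sum of equally spaced slices of multiplicity one. Their positions are invariant under both reflections. Neither $a$ nor $b$ is such a position, because the lifted solution is invariant but changes sign across each layer. Hence $V=V_k$ for some $k$. Conversely, with $d=(b-a)/k$, the function $p_{\e,d}(t-a-d/2)$ descends to $M$ and has limit interface $V_k$.
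\end{proof}

\begin{proof}[Proof of the Corollary]
By the monotonicity formula, applied in disjoint balls of a radius depending only on $\Sigma$, a stationary integral varifold whose support meets every slice of $\cC$ has mass at least $c_\Sigma(b-a)$.

Take any sequence of nonconstant solutions with $\e_j\to0$ and energy at most $2\sigma\Lambda$. Along a subsequence it has a limit interface of mass at most $\Lambda$, so $Z$ misses a slice. By \eqref{inside} and Theorem B (ii), this subsequence eventually equals $\pm u_{\e_j,k}$, with $kA_0\leq\Lambda$. This proves the first assertion. For the second, take $A_0<\Lambda<\min\{2A_0,c_\Sigma(b-a)\}$.
\end{proof}

\subsection{Construction of the example}

Let $W(u)=(1-u^2)^2/4$. Consider metrics $dt^2+\rho^2g_{S^{n-1}}$, $|t|\leq T$, close to $g_0$, with $\rho$ even and equal to $1$ on $[-b,b]$.

By Brezis-Oswald \cite{BO}, a smooth domain whose first Dirichlet eigenvalue is less than $\e^{-2}$ carries exactly one positive solution of \eqref{AC} that vanishes on its boundary. For $|s|\leq b$ and small $\e$, let $u^+$ and $u^-$ be these solutions on $\{t>s\}$ and $\{t<s\}$. By uniqueness they depend only on $t$, and they vary continuously with $(\rho,\e,s)$. If $\cF(u^+)=\cF(u^-)$, their normal derivatives on $\Sigma_s$ have the same size. Then $u^+$ and $-u^-$ glue to a solution on $S^n$ with nodal set $\Sigma_s$.

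Differentiating $A\,(W(u^+)-\frac{\e^2}2(u_t^+)^2)$ and integrating up to the pole gives
\begin{equation}\label{radial}
\cF(u^+)=-\int_s^TA'(t)\Big(W(u^+)+\frac{\e^2}2(u^+_t)^2\Big)dt .
\end{equation}
The function $w=1-u^+$ is decreasing in $t$, and $y=-\e w_t/w$ is bounded by the Harnack and gradient estimates. Away from $t=s$ and $t=T$, rescalings of $y$ converge to bounded nonnegative entire solutions of $y'=y^2-\kappa^2$. The only such solution is $y\equiv\kappa$. So the expression in parentheses in \eqref{radial} equals $e^{-(2\kappa(t-s)+o(1))/\e}$, uniformly in $s$ and $t$.

Suppose that $\rho=1$ on $[-\beta,\beta]$ for some $\beta>b$, and that $\rho'$ has a strict sign $\varsigma\in\{\pm1\}$ just to the right of $\beta$. Then \eqref{radial} and its analogue for $u^-$ give
\[
\cF(u^\pm)=-\varsigma\,e^{-(2\kappa(\beta\mp s)+o(1))/\e}.
\]
Hence $\cF(u^+)-\cF(u^-)$ has sign $-\varsigma$ for small $\e$, uniformly for $s$ in compact subsets of $(0,b]$.

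Choose $r=\beta_0>\beta_1>\cdots$ converging to $b$. Obtain $\rho_j$ from $\rho_{j-1}$ by adding a small even bump function of sign $(-1)^j$, supported in $\{\beta_j\leq|t|\leq\beta_{j-1}\}$, whose derivative is nonzero just to the right of $\beta_j$. Then choose $\e_j$, with $\e_j\searrow0$, such that for the warping function $\rho_j$,
\[
(-1)^j\big(\cF(u^+)-\cF(u^-)\big)<0\qquad\text{for }\e=\e_j\text{ and all }s\in[b/j,b].
\]
Take the later bumps so small that $\rho_j$ converges smoothly to a function $\rho$ for which all these inequalities still hold. The limit can be made as close to $\rho_0$ as we wish.

For this $\rho$, fix $s\in(0,b)$. For every large $j$, the intermediate value theorem gives $\e\in(\e_{j+1},\e_j)$ with $\cF(u^+)=\cF(u^-)$. By Lemmas \ref{decay} and \ref{layer}, the glued solutions have limit interface $|\Sigma_s|$. Negative $s$ follow by reflection, and for $s=0$ the two fluxes agree by symmetry. \qed

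\end{document}
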